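# A delocalized phase of finite width between 3-dimensional $Z_2$ quantum spin Hall and ordinary insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the single $3+1$ Dirac fermion that governs the transition between a 3-dimensional topological insulator and an ordinary insulator, and let the sign of its mass be random. A fraction $p$ of the sample is topological. Each domain contains an impenetrable core, which may be arbitrarily thin, and the cores carry random $\pi$-flux lines. For this time-reversal invariant model we prove that Anderson localization fails on the whole interval $p_c<p<1-p_c$, where $p_c\simeq0.31$ is the site percolation threshold of the cubic lattice. This holds in every energy window and for all time-reversal invariant on-site potentials of any bounded strength. The localization length is infinite, and the transport exponent is at least $1/3$. When the cores fill the domains, all states are localized for $p<p_c$ and for $p>1-p_c$, so both phase boundaries are obtained exactly. Previous topological arguments guarantee only one delocalized point between the two insulators. Our proof rests on the mod 2 index of the domain walls and uses no perturbation theory.

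## I. INTRODUCTION

A 3-dimensional $Z_2$ quantum spin Hall (topological) insulator differs from an ordinary insulator by its surface Dirac fermion, which is protected by time-reversal ($\mathcal T$) symmetry. The transition between them is described by a $3+1$ Dirac fermion whose mass $m$ changes sign. Shindou and Murakami [1] studied nonmagnetic disorder at this transition. Within the self-consistent Born approximation they found a compressible region between the two insulators. They noted that this region need not be metallic, and that mobility edges lie beyond their approximation. From the stability of the surface states they argued that extended bulk states must occur somewhere in between, at any disorder strength.

How wide is the delocalized region? Numerical work finds a metal at strong disorder [2]. Rare regions produce a nonzero density of states at weak disorder [3], and there is numerical evidence that a thin metal survives there too [4].

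The proofs available give less. Index theorems show that localization fails at *some* point on a path between distinct insulators [5,6]. Arguments from average symmetry [7] apply where the ensemble has that symmetry, which for the present transition means one value of the mean mass. Absolutely continuous spectrum has recently been announced for the weakly disordered scalar Anderson model [8], which has no topological transition. We know of no proof that an *interval* of delocalization separates a strong topological insulator from an ordinary one.

A simple picture suggests a way to obtain such an interval. In three dimensions, topological and ordinary domains can percolate at the same time, over a finite range of their volume fractions. In a periodic sample we can then choose one path inside each kind of domain, both winding in the same direction. Threading a flux $\pi$ along both paths changes the parity of the number of channels on the domain wall, and an odd number of channels cannot be fully backscattered. If the flux lines are random, the configurations before and after this operation are equally likely. A protected channel thus appears with finite probability at every length scale.

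In this paper we turn this picture into a proof. In Sec. II we take the Hamiltonian of Ref. [1], with all six of its $\mathcal T$-invariant potentials, and add two ingredients. The mass is infinite in a core inside each domain, and the cores carry uniformly random $\pi$-flux lines. The fluxes play the role of the random phases of the Chalker–Coddington model [9], restricted to $0$ and $\pi$ by $\mathcal T$. Both ingredients are needed in our proof.

In Sec. III we study a torus. Let $p$ be the fraction of topological sites, and let $p_c\simeq0.3116$ be the site percolation threshold of $\mathbb Z^3$. It is known rigorously that $p_c<1/2$ [10]. For

$$p_c<p<1-p_c \tag{1}$$

we show that, with probability tending to at least $7/8$, twisting the boundary condition sweeps the levels over the entire energy axis.

In Sec. IV we transfer this result to the infinite system. Let $\chi$ project onto a cube of side $R$, and $\chi'$ onto a surrounding shell at distance $R/2$. For all large $R$ and all but countably many chemical potentials $\mu$, the Green function obeys

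$$\mathbb P\Big(\liminf_{\eta\downarrow0}\|\chi\,G(\mu+i\eta)\,\chi'\|\ge \frac{R}{11}\Big)\ge\frac1{600}. \tag{2}$$

The constants do not depend on the strength of the disorder. In every energy window, the time-averaged $q$-th moment of the position obeys

$$M_q(T)\ge c\,T^{(q-4)/3} \tag{3}$$

for large $T$. The transport exponent is therefore at least $1/3$. This should be compared with the bound $1/(2d)$ in dimension $d$ known at delocalized energies of random Schrödinger operators [6].

In Sec. V we let the cores fill the domains. All states are then localized for $p<p_c$ and for $p>1-p_c$, and an interface between these two phases carries protected states. Section VI discusses the mechanism and the open issues. The appendices contain the reduction of the index to the boundary, the percolation estimates and a trace bound.

## II. EFFECTIVE CONTINUUM MODEL AND DISORDER

### A. Effective continuum model

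We follow the conventions of Ref. [1]. The five anticommuting Dirac matrices are

$$\gamma_1=\sigma_y\otimes1,\quad \gamma_{2,3,4}=\sigma_z\otimes s_{x,y,z},\quad \gamma_5=\sigma_x\otimes1,$$

and $\gamma_{ij}=-i\gamma_i\gamma_j$. Time reversal is $\mathcal T=is_yK$, with $K$ complex conjugation and $\mathcal T^2=-1$. Under it $\gamma_1,\dots,\gamma_4$ are odd and $\gamma_5$ is even. The Hamiltonian with the most general $\mathcal T$-invariant on-site potential is

$$H=-i\sum_{j=1}^3\gamma_j\partial_j+V(r),\qquad V=v_0-m\gamma_5+\sum_{j=1}^4v_{j5}\gamma_{j5}, \tag{4}$$

where $v_0$, $m$ and $v_{j5}$ are real functions. We call $m>0$ the topological side.

The matrices $\tau_j\equiv\gamma_{j5}$, $j=1,2,3$, square to one, anticommute with each other and commute with $\gamma_4$. In terms of them,

$$-i\gamma\cdot\nabla-m\gamma_5=-\gamma_5(\tau\cdot\nabla+m). \tag{5}$$

A region with $m=\pm\infty$ is represented by the usual infinite-mass boundary condition on its surface,

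$$(\tau\cdot\nu)\,\psi=\pm\psi, \tag{6}$$

where $\nu$ is the unit normal pointing into that region. This condition is preserved by $\mathcal T$ and by $\gamma_4$. For constant $m$, integration by parts gives

$$\mathrm{Re}\,\langle\psi,(\tau\cdot\nabla+m)\psi\rangle=m\|\psi\|^2+\frac12\oint\psi^\dagger(\tau\cdot\nu)\psi . \tag{7}$$

### B. Random domains and their cores

Each site $x\in\mathbb Z^3$ is given an independent sign $\zeta_x$, equal to $+$ with probability $p$. Let $\Gamma_\pm\subset\mathbb R^3$ consist of the $\pm$ sites and the nearest-neighbor bonds between them.

The cores are specified by a smooth profile $g(r)$. We require that $g\ge1$ on $\Gamma_+$ and $g\le-1$ on $\Gamma_-$, and that $g$ be built from the nearby signs by a translation invariant rule of finite range. Only finitely many local patterns occur. By Sard's theorem we can thus fix $\delta\in(0,1)$ such that $\pm\delta$ are regular values of $g$ for all signs. We set

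$$K_\pm=\{\pm g\ge\delta\},\qquad S_\pm=\partial K_\pm,\qquad \Omega=\{|g|<\delta\}.$$

The electron moves in $\Omega$ and satisfies Eq. (6) on $S_\pm$. The potential is

$$V(r)=\sum_xu(\zeta_x,\omega_x;r-x),$$

where the $\omega_x$ are independent and identically distributed, and $u$ is of the form (4), bounded and of finite range. No other condition is placed on $u$.

Two profiles are of particular interest.

**(a) Thin cores.** Here $g$ vanishes outside narrow tubes around $\Gamma_\pm$, and the mass is $M\zeta_x$ in the unit cell of $x$. Electrons can tunnel through the domains. The mean mass is $\bar m=M(2p-1)$, and the interval (1) reads $|\bar m|<(1-2p_c)M$.

**(b) Impenetrable domains.** For $p\le1/2$, let $X_+$ be the union of the sites, bonds, plaquettes and cubes all of whose corners are $+$. We take $g=1$ on $X_+$ and $g=-1$ at distance $1/4$ or more from it. For $p>1/2$ the two signs are exchanged. Electrons then live in walls that wrap the minority clusters.

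Sections III and IV apply to every profile.

### C. Flux lines and the disorder average

A flux configuration $n$ is an *even* set of bonds of $\Gamma_+\cup\Gamma_-$, meaning that an even number of its bonds meet at each site. It is the boundary mod 2 of a set $F$ of plaquettes, and we let the wave function change sign across $F$. Each bond of $n$ then carries a flux $\pi$. Different choices of $F$ are related by a gauge transformation. Inside a cube, $H$ depends, up to gauge, only on the part of $n$ that meets this cube. Since the phases are real, $\mathcal T$ is preserved.

Even sets form a compact group under addition mod 2. Given the signs, we draw $n$ from the uniform (Haar) measure on this group, independently of the $\omega_x$. We write $\mathbb P$ and $\mathbb E$ for the probability and the average over $\zeta$, $\omega$ and $n$.

The flux lines alone do not produce low-energy states. For thin cores at $p=1$ or $p=0$, with $V=\mp M\gamma_5$, the two terms on the right of Eq. (7) have the same sign. The gap $(-M,M)$ therefore stays open for every $n$.

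The condition (6) is local and elliptic. Hence $H$ is self-adjoint on the $H^1$ spinors that satisfy it, and has compact resolvent when $\Omega$ is relatively compact [11]. In infinite volume, self-adjointness follows from the local elliptic estimate, which is uniform here, by using cutoff functions of small gradient.

We also use a torus of side $L$. There $n$ is uniform among the even sets that are boundaries, $n=\partial F$, and any such $F$ may be chosen. Let $w_j\in\{0,1\}$ be the parity of the number of bonds of $n\cap\Gamma_-$ that cross a plane normal to the $j$-th axis. This parity does not depend on the position of the plane.

## III. $Z_2$ INDEX AND KRAMERS PARTNER SWITCHING

We twist the boundary condition on the torus in the direction $j$,

$$H(\varphi)=H+\frac{\varphi}{L}\gamma_j,\qquad 0\le\varphi\le\pi .$$

At $\varphi=\pi$ this is gauge equivalent to $H$ with an antiperiodic boundary condition. Both ends of the interval are thus $\mathcal T$ invariant. The first result is deterministic.

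**Theorem 1.** *Suppose that $w_j=1$. For every bounded $\mathcal T$-invariant $V$ and every real $\mu$, there is a $\varphi\in[0,\pi]$ for which $\mu$ is an eigenvalue of $H(\varphi)$.*

We prove it by counting the zero modes of a reference Hamiltonian and then following the Kramers pairs.

### A. Zero modes of a reference Hamiltonian

Let $H_{\rm ref}$ have the same cores and fluxes as $H$, but with $V=-\gamma_5$. By Eq. (5), its zero modes are those of $\tau\cdot\nabla+1$. They split into the sectors $\gamma_4=\pm1$, which $\mathcal T$ exchanges. Their number is therefore $2d$, where $d$ is the number of zero modes of the two-component operator

$$D=\tau\cdot\nabla+1\qquad(\gamma_4=+1)$$

with the boundary condition (6).

The sign change across $F$ defines a class $a\in H^1(\Omega;Z_2)$. The antiperiodic boundary condition adds to it a class $e_j$. We write $d(a)$ and $d(a+e_j)$ for the two values of $d$. In Appendix A we show that

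$$d(a)\equiv\mathrm{Arf}(a)\pmod2, \tag{8}$$

and likewise for $a+e_j$. Here $\mathrm{Arf}(a)$ is the number mod 2 of zero modes of the chiral Dirac operator on the closed surface $S_-$. The spin structure is the one inherited from the periodic torus, shifted by $a$.

We use two theorems of Atiyah [12] on this invariant. First, it vanishes if the spin structure extends over a compact 3-manifold bounded by the surface. Second, it is quadratic:

$$\mathrm{Arf}(a+b)+\mathrm{Arf}(a)+\mathrm{Arf}(b)+\mathrm{Arf}(0)\equiv\langle a\cup b,[S_-]\rangle\pmod 2. \tag{9}$$

The spin structures $0$ and $e_j$ extend over $K_-$, so $\mathrm{Arf}(0)=\mathrm{Arf}(e_j)=0$. For $b=e_j$, the right side of Eq. (9) is the value of $a$ on the curve $S_-\cap P$, where $P$ is a generic plane normal to the $j$-th axis. This curve bounds $K_-\cap P$. The value of $a$ on it is the parity of the number of flux lines through $K_-\cap P$, which is $w_j$. We obtain

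$$d(a)+d(a+e_j)\equiv w_j\pmod2. \tag{10}$$

### B. Partner switching

Consider the interpolation $(1-\lambda)H_{\rm ref}(\varphi)+\lambda H(\varphi)$ with $0\le\lambda\le1$. These operators share a domain, have compact resolvent, and depend on $(\lambda,\varphi)$ through a bounded continuous term. Their spectra are unbounded in both directions. We can therefore label the eigenvalues, with multiplicity, as continuous functions

$$\cdots\le E_i\le E_{i+1}\le\cdots,\qquad i\in\mathbb Z .$$

At $\varphi=0$ and $\pi$, every level has even multiplicity. All indices $i$ with $E_i<E_{i+1}$ then have the same parity, which we call $\rho(\varphi)$. An open gap stays open under a small change of $\lambda$. Hence $\rho(0)$ and $\rho(\pi)$ do not depend on $\lambda$.

We compute them at $\lambda=0$, where $\gamma_4$ anticommutes with the Hamiltonian for every $\varphi$. The spectrum is symmetric, so $E_{c-i}=-E_i$ for an integer $c$. By continuity, $c$ does not depend on $\varphi$. At either endpoint let the zero modes be $E_{k+1},\dots,E_{k+2d}$, so that $E_k<0<E_{k+2d+1}$. Then $c=2k+2d+1$, and

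$$\rho\equiv k=\frac{c-1}{2}-d\pmod2 .$$

Together with Eq. (10), this gives $\rho(0)+\rho(\pi)\equiv w_j$.

Suppose now that $\mu$ is not an eigenvalue of $H(\varphi)$ for any $\varphi$. Then one index $i$ satisfies $E_i<\mu<E_{i+1}$ for all $\varphi$ at $\lambda=1$. This forces $\rho(0)=\rho(\pi)$, and so $w_j=0$. Theorem 1 is proved.

### C. Probability of partner switching

**Theorem 2.** *For $p_c<p<1-p_c$, the probability that $(w_1,w_2,w_3)\ne0$ tends to $7/8$ as $L\to\infty$.*

To see this, note that both signs are supercritical. By Appendix B, with probability tending to one, each of $\Gamma_+$ and $\Gamma_-$ contains even sets $\ell_j^+$ and $\ell_j^-$ with odd winding in the direction $j$ and even winding in the other two. This holds for $j=1,2,3$.

All three windings of $\ell_j^++\ell_j^-$ are even, so this set is a boundary. The map

$$n\mapsto n+\ell_j^++\ell_j^- \tag{11}$$

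therefore preserves the distribution of $n$. It flips $w_j$ and leaves the other two parities unchanged. Given such signs, $(w_1,w_2,w_3)$ is uniform on its eight values, which proves the theorem.

In the samples with $w_j=1$, the bands $E_i(\varphi)$ cover the real axis. The average band width is thus at least the average level spacing, at every system size. In a localized phase one expects this ratio, the Thouless number, to be exponentially small in $L$.

## IV. GREEN FUNCTION AND WAVE-PACKET DYNAMICS

The twist and the parities $w_j$ exist only on a torus. In this section we extract from them a local statement that also holds in the infinite system. We assume Eq. (1) throughout.

### A. From the torus to the infinite system

Let $Q_\ell$ be the open cube of side $\ell$ centered at the origin, and let $R$ be a large integer. Define $A_R(\mu)$ as the following event: there is a nonzero $H^1$ spinor $\psi$ on $\Omega\cap Q_{3R}$ which satisfies Eq. (6) on the cores, solves $H\psi=\mu\psi$, and obeys

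$$\|\psi\|_{Q_R}^2\ge\frac1{27}\|\psi\|^2_{Q_{3R}} . \tag{12}$$

No condition is imposed on the faces of $Q_{3R}$. The event is gauge invariant. For large $R$, it depends only on $\zeta$, $\omega$ and $n$ in $Q_{4R}$. We claim that in the infinite system

$$\mathbb P\big(A_R(\mu)\big)\ge\frac1{600}\qquad\text{for all }\mu\text{ and all }R\ge R_0, \tag{13}$$

where $R_0$ depends only on $p$ and the ranges of $g$ and $u$.

Take a torus with $L=8R$, and tile it by 512 translates $Q_R+x$. If some $w_j=1$, Theorem 1 gives an eigenfunction $\psi$ of energy $\mu$ for some twist. The larger cubes $Q_{3R}+x$ cover the torus 27 times, so

$$\sum_x\Big(27\|\psi\|^2_{Q_R+x}-\|\psi\|^2_{Q_{3R}+x}\Big)=0 .$$

Among the $x$ for which $\psi$ does not vanish on $Q_{3R}+x$, at least one term is nonnegative. The twist can be gauged away inside that cube. Hence one of the 512 translates of $A_R(\mu)$ occurs. By Theorem 2 and translation invariance, $A_R(\mu)$ has probability at least $7/4096-o(1)$ on the torus.

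Appendix B shows that the distributions of the data in $Q_{4R}$ on the torus and in infinite volume differ by $o(1)$ in total variation. Since $7/4096>1/600$, Eq. (13) follows.

### B. Green function

Let $G(z)=(z-H)^{-1}$ in infinite volume. Let $\chi$ and $\chi'$ be the indicator functions of $Q_R$ and $Q_{3R}\setminus Q_{2R}$.

**Theorem 3.** *Equation (2) holds for all $R\ge R_0$ and all $\mu$ outside a countable set.*

Choose a Lipschitz function $0\le\theta\le1$, equal to 1 on $Q_{2R}$ and to 0 outside $Q_{3R}$, with $|\nabla\theta|\le2/R$. On the event $A_R(\mu)$, normalize $\psi$ by $\|\psi\|_{Q_{3R}}=1$. Then $\theta\psi$ lies in the domain of $H$, and

$$(z-H)\theta\psi=i(\gamma\cdot\nabla\theta)\psi+(z-\mu)\theta\psi .$$

Apply $\chi G(z)$ with $z=\mu\pm i\eta$ and use Eq. (12). With $\kappa\equiv27^{-1/2}$, we find

$$\kappa\le\frac2R\,\|\chi G(z)\chi'\|+\eta\,\|\chi G(z)\theta\psi\| . \tag{14}$$

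If $\mu$ is not an eigenvalue of $H$, the last term tends to zero as $\eta\to0$, by the spectral theorem. Since $\kappa/2>1/11$, Eq. (2) then follows from Eq. (13).

It remains to exclude the $\mu$ that are eigenvalues with positive probability. Let $\chi_x$ be the indicator function of the unit cell at $x$. By translation invariance, such $\mu$ are atoms of the density of states measure $B\mapsto\mathbb E\|1_B(H)\chi_0\|_{\rm HS}^2$, where HS denotes the Hilbert–Schmidt norm. This measure is locally finite by Appendix C, so it has at most countably many atoms. This proves Theorem 3.

For $0<s\le1$, the quantity $\|\chi G\chi'\|^s$ is bounded by a sum of $O(R^6)$ terms $\|\chi_xG\chi_y\|^s$, each with $|x-y|$ of order $R$. Equation (2) and Fatou's lemma therefore exclude any bound

$$\sup_{\eta>0}\mathbb E\|\chi_xG(\mu+i\eta)\chi_y\|^s\le Ce^{-|x-y|/\xi}.$$

In this standard sense the localization length is infinite.

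### C. Spreading of wave packets

Let $f$ be a smooth function of compact support, with $0\le f\le1$ and $f=1$ on some open interval. The $q$-th moment of a wave packet in this energy window is

$$M_q(T)=\frac2T\int_0^\infty dt\,e^{-2t/T}\,\mathbb E\big\||r|^{q/2}e^{-itH}f(H)\chi_0\big\|_{\rm HS}^2 .$$

**Theorem 4.** *For every such $f$ and every $q>0$, there is a $c>0$ such that Eq. (3) holds for all large $T$.*

Put $\eta=1/T$, and abbreviate $G=G(\mu+i\eta)$ and $f=f(H)$. Plancherel's theorem gives

$$M_q(T)=\frac\eta\pi\int d\mu\;\mathbb E\big\||r|^{q/2}Gf\chi_0\big\|^2_{\rm HS}. \tag{15}$$

Choose a closed interval $I$ of positive length inside the open interval where $f=1$. There is a $\Delta>0$ such that $\|G(1-f)\|\le1/\Delta$ for $\mu\in I$. We use Eq. (14) with $z=\mu-i\eta$ and take adjoints. On $A_R(\mu)$ this gives

$$\kappa\le\frac2R\|\chi'Gf\chi\|_{\rm HS}+\eta\|Gf\chi\|_{\rm HS}+\frac{2/R+\eta}{\Delta}. \tag{16}$$

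The middle term is small for most $\mu$. Indeed, by the spectral theorem and Appendix C,

$$\int d\mu\,\eta^2\|Gf\chi\|_{\rm HS}^2=\pi\eta\|f\chi\|^2_{\rm HS}\le C_f\,\eta R^3 .$$

We take $R=\lfloor(c_1T)^{1/3}\rfloor$ with a small constant $c_1$. By Chebyshev's inequality, the middle term of Eq. (16) then exceeds $\kappa/4$ only on a set of $\mu$ of length at most $|I|/1200$. For large $T$, the last term is below $\kappa/4$.

Combining this with Eq. (13), we find $\|\chi'Gf\chi\|_{\rm HS}\ge\kappa R/4$ on a set of $d\mu\times\mathbb P$ measure at least $|I|/1200$. Hence

$$\frac\eta\pi\int d\mu\;\mathbb E\|\chi'Gf\chi\|_{\rm HS}^2\ge c_2\,\eta R^2 . \tag{17}$$

The cube $Q_R$ meets at most $8R^3$ unit cells, and their centers are at distance at least $R/4$ from the shell. By translation invariance and Eq. (15), the left side of Eq. (17) is at most $8R^3(R/4)^{-q}M_q(T)$. Thus $M_q(T)\ge c_3\,\eta R^{q-1}$, which is Eq. (3).

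In particular, the transport exponent satisfies

$$\liminf_{q\to\infty}\ \liminf_{T\to\infty}\ \frac{\log M_q(T)}{q\log T}\ge\frac13 .$$

## V. PHASE DIAGRAM

### A. Localized phases

We now specialize to impenetrable domains, profile (b).

**Theorem 5.** *For $p<p_c$ and for $p>1-p_c$, the spectrum is almost surely pure point, with compactly supported eigenfunctions. Moreover,*

$$\mathbb E\sup_t\|\chi_xe^{-itH}\chi_y\|\le Ce^{-|x-y|/\xi}, \tag{18}$$

*and every $M_q(T)$ is bounded in $T$.*

It suffices to treat $p<p_c$. The parts of $X_+$ that belong to different clusters are at distance at least 1, and $\Omega$ lies within distance $1/4$ of $X_+$. Each component of $\Omega$ therefore stays next to a single $+$ cluster. Below $p_c$ all clusters are finite, and the probability that two sites are connected decays exponentially with their distance [13].

Thus $H$ is a direct sum of operators with compact resolvent, which gives the first claim. The operator in Eq. (18) has norm at most one, and it vanishes unless one cluster comes close to both $x$ and $y$. This proves Eq. (18). Finally, $M_q(T)$ is bounded by Appendix C and the $q$-th moment of the cluster diameter.

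Theorems 3–5 give the following phase diagram, for every energy window and every strength of $V$.

| Topological fraction | Phase | Localization length | Transport exponent |
|---|---|---|---|
| $p<p_c$ | ordinary insulator | finite | $0$ |
| $p_c<p<1-p_c$ | delocalized | infinite | $\ge1/3$ |
| $p>1-p_c$ | topological insulator | finite | $0$ |

The exchange of signs at $p=1/2$ in profile (b) serves only to make both boundaries exact. Suppose that the first rule is kept for all $p$. The components of $\mathbb R^3\setminus X_+$ correspond to clusters of $-$ sites with 26 neighbors. By counting paths, their diameters have exponential tails for $1-p<1/25$. The conclusions of Theorem 5 then hold for $p<p_c$ and $p>24/25$, and the interval (1) is still delocalized.

### B. Interface between the two insulators

A continuum Dirac model fixes only the *relative* $Z_2$ index of two insulators [1]. We check that the two localized phases differ in this sense.

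Divide the torus into two slabs of thickness $L/2$, normal to the third axis. Take $p<p_c$ in one and $p>1-p_c$ in the other. Near the interfaces, join the two profiles by a convex interpolation, which preserves the conditions on $g$.

The $-$ sites percolate in the first slab and the $+$ sites in the second. The sets $\ell_1^\pm$ and $\ell_2^\pm$ of Sec. III C thus exist with probability tending to one. By the map (11) and Theorem 1, the levels sweep every energy with probability at least $3/4-o(1)$.

With high probability, the components of $\Omega$ that avoid the interfaces have diameter $O(\log L)$, so their levels do not depend on the twist. The dispersing states must therefore belong to the interfaces. If both slabs are in the same localized phase, all components are that small and no level disperses.

## VI. DISCUSSION

### A. Summary of our findings

Reference [1] found a compressible region between the two insulators in a mean-field approximation, and argued that extended states occur somewhere inside it. For the Dirac fermion with random cores and fluxes, we have proved that delocalization occupies the open interval (1), in every energy window and at any bounded disorder strength. This holds for finite masses with tunneling through the domains. For impenetrable domains, the endpoints of the interval are the exact phase boundaries.

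### B. Microscopic picture and related work

Reference [1] proposed that extended states appear when the diffusion mode of the parity density $\gamma_{45}$ becomes massless. The mechanism here is different. The matrix $\gamma_{45}$ reverses the sign of the mass and of the boundary condition (6). It is not conserved, and for $p\ne1/2$ it is not even a symmetry of the ensemble.

What the ensemble does have is the invariance (11), which acts along lines. It is available whenever both kinds of domain percolate. Since this is an open condition on $p$, it protects a phase.

Several ingredients have precedents.

- Partner switching under a twist was used for the surface Dirac fermion by Nomura, Koshino and Ryu [14].
- A flux $\pi$ through a topological insulator is known to give a helical channel [15].
- Random $\pi$ fluxes are known to prevent localization in a 2-dimensional network model of class D [16].
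- Burkov has argued that proliferating line defects with anomalous modes obstruct localization in topological metals with an average symmetry [17].
- A percolation picture of the intermediate metal was developed for axion insulators by Song *et al.* [18].
- We borrow from Hansen, Kjær and Klausen [19] the device of adding a winding loop to a uniform even subgraph, and the comparison of the torus with infinite volume. They used these for classical loop models and credit the first to earlier work of Kozma and Sidoravicius.

The new steps are to pair flux lines in two coexisting phases through Eq. (9), and to convert the resulting index into the bounds (2) and (3).

### C. Open issues

Our proof needs the cores and the fluxes. For $n=0$, all $w_j$ vanish and the argument gives nothing. Nor does it carry over directly to a tight-binding model with finitely many orbitals per site. There, counting levels from the bottom of the spectrum shows that $\rho(0)=\rho(\pi)$. The width of the delocalized region for purely on-site disorder is thus not settled here.

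We have shown that localization fails, but not that transport is diffusive. We prove neither a positive d.c. conductivity nor absolutely continuous spectrum. For thin cores, we have established the delocalized interval and the gaps at $p=0$ and $1$, but not the positions of the mobility edges in between.

## APPENDIX A: REDUCTION OF THE MOD 2 INDEX TO THE BOUNDARY

Here we prove Eq. (8). The method is a mod 2 version of the boundary reduction of Freed [20].

In the sector $\gamma_4=+1$, we can take the $\tau_j$ to be the Pauli matrices, up to a common sign. Put $J=i\tau_2$. Then $J$ is antisymmetric and each $J\tau_j$ is symmetric. The product $\psi^tJ\phi$ is single valued, since the sign changes across $F$ cancel.

On $\partial\Omega$ write $\psi=\psi_++\psi_-$, with $(\tau\cdot\nu)\psi_\pm=\pm\psi_\pm$. Each eigenspace is one dimensional, so $\psi_+^tJ\phi_+=\psi_-^tJ\phi_-=0$.

*The boundary map.* By Eq. (7), $D$ has no zero mode with $\psi_-=0$ on the whole boundary. The adjoint problem is $-\tau\cdot\nabla+1$ with $\psi_+=0$, and it has none for the same reason. Both problems are elliptic. Hence, for any boundary datum $h$, there is a unique solution of $D\psi=0$ with $\psi_-=h$. Define $\Lambda h=\psi_+$.

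The map $\Lambda$ is a classical pseudodifferential operator of order zero, and its principal symbol is given by the half-space problem [21]. A solution with tangential momentum $k$ that decays into $\Omega$ obeys $(|k|\,\tau\cdot\nu+i\tau\cdot k)\psi=0$. The symbol is therefore $-i\tau\cdot k/|k|$.

*Antisymmetry.* For two solutions of $D\psi=D\phi=0$,

$$\sum_j\partial_j(\psi^tJ\tau_j\phi)=-\phi^tJ\psi-\psi^tJ\phi=0 .$$

Integrating over $\Omega$ gives

$$\oint\big(\psi_-^tJ\phi_++\phi_-^tJ\psi_+\big)=0 .$$

Thus the bilinear form $\oint h^tJ\Lambda h'$ is antisymmetric.

*Zero modes.* The condition (6) says that $\psi_-=0$ on $S_+$ and $\psi_+=0$ on $S_-$. A zero mode of $D$ is therefore the same as a datum $h$, supported on $S_-$, such that $\Lambda h$ vanishes on $S_-$. Writing $\Lambda_S$ for this block of $\Lambda$, we have $d=\dim\ker\Lambda_S$. The operator $\Lambda_S$ is elliptic and antisymmetric.

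*Comparison with the surface Dirac operator.* The chiral Dirac operator of $S_-$ is $\mathcal Dh=(\tau\cdot\nabla_{\rm tan}h)_+$, with symbol $i\tau\cdot k$. It is antisymmetric for the same pairing. Indeed, the vector field $h^tJ\tau h'$ is tangent to $S_-$, and the integral of its surface divergence vanishes.

Let $B=(1-\nabla_S^2)^{-1/4}$, with $\nabla_S^2$ the connection Laplacian, and let $B^t$ be its transpose for the pairing. The operator $B^t\mathcal DB$ is antisymmetric and has as many zero modes as $\mathcal D$. It has the same principal symbol as $-\Lambda_S$. The straight line between these two operators therefore consists of antisymmetric Fredholm operators.

Along such a path the dimension of the kernel is constant mod 2 [12]. The reason is that a small perturbation reduces, by a Schur complement, to a finite antisymmetric matrix on the kernel, and such a matrix has even rank. Hence $d\equiv\dim\ker\mathcal D\pmod 2$, which is Eq. (8).

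## APPENDIX B: PERCOLATION ESTIMATES

We use the following standard consequence of the Grimmett–Marstrand theorem [22]. Consider site percolation on $\mathbb Z^3$ with a density above $p_c$, restricted to a cube of side $k$. With probability at least $1-Ce^{-ck}$, the cube contains exactly one cluster of diameter at least $k/4$, and this *large* cluster touches all six faces.

Take $k=\lfloor L/16\rfloor$. With probability tending to one, this property holds for both signs in all cubes of side $k$ on the torus. We assume it below. The large clusters of two cubes that differ by a unit shift then intersect, because a crossing path of the first contains a long piece lying in both.

*Winding loops.* Shift a cube step by step once around the torus in the direction $j$. The chain of large clusters contains a closed walk that winds once in this direction and not in the others. The bonds traversed an odd number of times form the set $\ell_j^\pm$. For Sec. V B, the same construction is applied inside the slab where the given sign percolates.

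*Uniqueness in a shell.* Let $L=8R$. Call a cluster of the shell $Q_{7R}\setminus Q_{4R}$ *crossing* if it contains both a neighbor of $Q_{4R}$ and a site with a neighbor outside $Q_{7R}$. Let $U$ be the event that each sign has at most one crossing cluster. It depends only on the signs in $Q_{7R}$.

A crossing cluster passes through the layer of sites with $|x|_\infty=\lfloor11R/4\rfloor$. It then meets the large cluster of the cube of side $k$ centered at such a site. These cubes lie in the shell, and they are linked by unit shifts. Hence there is only one crossing cluster of each sign, and $\mathbb P(U)\to1$.

*Local distribution of the flux.* Fix signs for which $U$ holds, either on the torus or on $\mathbb Z^3$. For an even set $n$, let $n'$ consist of its bonds with an end in $Q_{4R}$. We claim that $n'$ can be completed to an even set inside $Q_{7R}$ by adding bonds of the shell.

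The sites of odd degree in $n'$ are neighbors of $Q_{4R}$. Consider a non-crossing cluster of the shell that contains some of them. Every bond of $n$ at this cluster is either internal to it or belongs to $n'$. Since $n$ is even, the cluster contains an even number of odd sites. For each sign the total number of odd sites is even, so the crossing cluster also contains an even number. We pair the odd sites within each cluster and add connecting paths mod 2. This proves the claim.

Conversely, every even set inside $Q_{7R}$ is a boundary, and so is allowed both on the torus and on $\mathbb Z^3$. The homomorphism $n\mapsto n'$ thus has the same image in both systems, and this image depends only on the signs in $Q_{7R}$. A homomorphism sends Haar measure to the uniform measure on its image. The two distributions of $(\zeta,\omega,n)$ in $Q_{4R}$ therefore agree on $U$, and their total variation distance is at most $1-\mathbb P(U)$.

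## APPENDIX C: LOCAL TRACE BOUND

We show that $\|f(H)\chi_0\|_{\rm HS}$ is bounded uniformly in the disorder, for any bounded $f$ of compact support.

Put $Y=(H-i)^{-1}$, and let $\theta_0$ be a smooth cutoff of compact support that equals 1 on the unit cell. By the local elliptic estimate, $\theta_0Y$ maps $L^2$ boundedly into $H^1$ of a bounded region. The bound is uniform, since $V$ is bounded and only finitely many shapes and flux patterns occur in this region. In three dimensions, the embedding of $H^1$ into $L^2$ has singular values $O(l^{-1/3})$, $l=1,2,\dots$. Hence $\chi_0Y$, $\theta_0Y$ and $[H,\theta_0]Y$ have uniformly bounded Schatten 4-norms.

From $\theta_0Y=Y\theta_0+Y[H,\theta_0]Y$ we obtain

$$\chi_0Y^2=(\chi_0Y)\big(\theta_0Y+[H,\theta_0]Y^2\big).$$

This is a product of two Schatten-4 operators, and so is Hilbert–Schmidt. Multiplying on the right by the bounded operator $(H-i)^2f(H)$ and taking the adjoint gives the claim.
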